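\documentclass[11pt]{amsart}
\usepackage[hmargin=1.25in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cone}{\widetilde M_0}
\newcommand{\cN}{\mathcal N}

\title[The $p$-form scattering matrix by an energy estimate]{The scattering matrix for the $p$-form Laplacian by a radial energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On an asymptotically conic manifold, the scattering matrix for co-closed $p$-forms is approximated by two explicit functions of the Hodge Laplacian of the cross-section. We give a short, self-contained proof of this theorem of Charalambous and Waters. It rests on a monotone radial energy, a classical Bessel integral and Green's formula, and uses neither the resolvent nor microlocal analysis. If the metric is conic to infinite order, the remainder is smoothing. If it is conic to order $n_0$, the remainder maps $H^{-s}$ to $L^2$ for $s\leq n_0-1$, which adds the endpoint to their range.
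\end{abstract}

\maketitle

\section{Introduction}

Melrose and Zworski \cite{MZ} showed that the scalar scattering matrix of an asymptotically conic manifold quantizes the time-$\pi$ geodesic flow of the boundary. Charalambous and Waters \cite[Theorem~3.3]{CW} found an explicit counterpart for co-closed differential forms. Our aim is to prove their theorem by elementary means.

Let $(M,g)$ be the interior of a compact manifold of dimension $n\geq3$ with boundary $N$. We discard any compact components, since they play no part in scattering. Near $N$ the metric is
\begin{equation}\label{metric}
g=dr^2+r^2h(x),\qquad x=1/r,\qquad h(x)=h_0+O(x^{n_0}),
\end{equation}
where $h(x)$ is a family of metrics on $N$, smooth up to $x=0$, and $n_0\geq1$ is an integer. The model is the exact cone $\cone=((0,\infty)\times N,\,dr^2+r^2h_0)$ with its relative Hodge Laplacian $\delta_{\max}d_{\min}+d_{\min}\delta_{\max}$. Here $d_{\min}$ is the closure of $d|_{C_c^\infty}$ and $\delta_{\max}=d_{\min}^*$. A smooth form on $\cone$ is \emph{admissible} if, after being cut off to a neighbourhood of the tip, it lies in the domain of this self-adjoint operator.

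Let $\beta$ act on $q$-forms on $N$ as multiplication by $\frac{n-1}2-q$, and write
\[
\Pi u=(\omega_1,\omega_2)\qquad\text{if}\qquad u=r^{-\beta}\omega_1+dr\wedge r^{-\beta}\omega_2 .
\]
Fix $\lambda>0$. The \emph{tangential scattering matrix} $\mathcal S^t(\lambda)$ acts on $C^\infty(N;\Lambda^pT^*N)$. It sends $\Phi$ to $\Psi$ if there is a smooth $p$-form $u$, admissible in the case of $\cone$, with
\begin{equation}\label{def}
(\Delta-\lambda^2)u=0,\qquad\delta u=0,\qquad
\Pi u=e^{-i\lambda r}(\Phi,0)+e^{i\lambda r}(\Psi,0)+O(1/r).
\end{equation}
Theorem~\ref{main} says that $\mathcal S^t_M(\lambda)$ and $\mathcal S^t_{\cone}(\lambda)$ are well defined, that the latter equals
\begin{equation}\label{S0}
S_0=\begin{cases}
-i\exp\Bigl(-i\pi\sqrt{(\frac n2-p-1)^2+\Delta_N}\Bigr)&\text{on co-closed forms, including harmonic ones},\\[4pt]
\phantom{-}i\exp\Bigl(-i\pi\sqrt{(\frac n2-p)^2+\Delta_N}\Bigr)&\text{on exact forms},
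\end{cases}
\end{equation}
and that $\mathcal S^t_M(\lambda)-S_0$ maps $H^t$ to $H^{t+n_0-1}$ for $1-n_0\leq t\leq0$. In particular the difference is smoothing if $h-h_0=O(x^\infty)$.

The proof in \cite{CW} follows the scalar argument of Christiansen \cite{Chr}; see also Parnovski \cite{Pa} for conical ends. It passes from $\cone$ to $M$ using three substantial results: Melrose's construction of outgoing solutions in the scattering calculus \cite[Proposition~14]{Me}, the absence of embedded eigenvalues \cite[Proposition~4.6]{ACCL}, and, for finite $n_0$, the microlocal analysis of Joshi and S\'a Barreto (cf.\ \cite{JSB}).

We use none of these. Green's formula expresses $\mathcal S^t_M(\lambda)-S_0$ as the pairing of an eigenform on $M$ with the error made by transplanting a model eigenform to $M$. We bound the first factor by a radial energy estimate and the second by the Weber--Schafheitlin integral. The same energy estimate shows that the eigenforms on $M$ exist, are smooth at infinity in the angular variables, and are co-closed. Besides the Hodge decomposition on $N$, we quote only textbook facts about elliptic equations, Sobolev spaces and Bessel functions; see the Appendix.

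The individual tools are classical. The model eigenforms are those of Cheeger \cite{Che} and \cite{CW}, and the first-order form of $d+\delta$ is as in Br\"uning and Seeley \cite{BS}. The radial energy goes back to Kato \cite{Ka}, and we weight it as in \cite{CV,RT,Da}. Logarithmic convexity comes from Agmon and Nirenberg \cite{AN}, the compactness argument from Eidus \cite{Ei}, and the boundary pairing from \cite{Me}. Imposing the radiation condition at a finite radius is a standard numerical device \cite{BGT}. For a commutator approach to scalar scattering on more general ends, see Ito and Skibsted \cite{IS}.

\section{Methods}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(N,h_0)$, and set $\|\omega\|_k=\|(1+\Delta_N)^{k/2}\omega\|$. A prime denotes $\partial_r$ and a dot denotes $\partial_x$. For families of differential operators on $N$, $O(x^m)$ means $x^m$ times a smooth family. We put $L=\Delta-\lambda^2$. Extend $r$ to a smooth positive function on $M$ and let $M_R=\{r\leq R\}$. The large constant $r_0$ is chosen in Section~\ref{gen}, and $\chi(r)$ is a smooth cutoff equal to $0$ for $r\leq r_0$ and to $1$ for $r\geq r_0+1$.

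\subsection{The Laplacian on forms on the end}

We first write $\Delta$, in all degrees at once, as a Schr\"odinger operator in $r$ with an operator-valued potential.

\begin{lem}\label{normal}
There are real, degree-preserving automorphisms $G(x)=\Id+O(x^{n_0})$ of $\Lambda^\bullet T^*N$ such that $U=G(x)\Pi$ identifies the $L^2$ forms on the end unitarily with $L^2(dr;L^2(N,h_0)^2)$, and
\begin{equation}\label{schr}
U\Delta U^{-1}=-\partial_r^2+r^{-2}A(x),\qquad A(x)=A_0+O(x^{n_0}).
\end{equation}
Here $A(x)$ is a symmetric second-order differential operator on $N$ with scalar principal symbol $|\cdot|^2_{h(x)}$, and $A_0$ commutes with $\Delta_N$. On $\cone$ one has $G=\Id$ and $A=A_0$.
\end{lem}

\begin{proof}
Write the inner product of $L^2(N,h(x))$ as $\langle W(x)\cdot,\cdot\rangle$, where $W=\Id+O(x^{n_0})$ is a positive endomorphism. The squared $L^2$ norm of $u$ on the end is then $\int\langle W\Pi u,\Pi u\rangle\,dr$. Solve $\dot G=\frac12GW^{-1}\dot W$ with $G(0)=\Id$. Both $G^*G$ and $W$ solve
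\[
2\dot Y=\dot WW^{-1}Y+YW^{-1}\dot W,\qquad Y(0)=\Id,
\]
so $G^*G=W$. Hence $U$ is unitary and $\dot GG^{-1}=\frac12(G^{-1})^*\dot WG^{-1}$ is symmetric. Put $\mathsf d=Gd_NG^{-1}$ and $b=\beta-x\dot GG^{-1}$. Computing $du$ from the definition of $\Pi$ and then taking adjoints, we get
\begin{equation}\label{ddelta}
UdU^{-1}=\begin{pmatrix}x\mathsf d&0\\ \partial_r-xb&-x\mathsf d\end{pmatrix},\qquad
U\delta U^{-1}=\begin{pmatrix}x\mathsf d^*&-\partial_r-xb\\0&-x\mathsf d^*\end{pmatrix}.
\end{equation}
The sum of these is $\gamma\partial_r+xB$, where
\[
\gamma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
B=\begin{pmatrix}\mathsf d+\mathsf d^*&-b\\-b&-\mathsf d-\mathsf d^*\end{pmatrix}=B(0)+O(x^{n_0}).
\]
Since $\gamma^2=-1$ and $\gamma B=-B\gamma$, squaring gives \eqref{schr} with the symmetric operator $A=B^2-\gamma\,\partial_x(xB)$. Its principal symbol is that of $(\mathsf d+\mathsf d^*)^2=G\Delta_{h(x)}G^{-1}$. Finally, $A_0$ is built from $d_N$, $\delta_N$ and $\beta$, which commute with $\Delta_N$.
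\end{proof}

From now on we identify $u$ with $Uu$ on the end. This does not affect \eqref{def}, because $G=\Id+O(x)$. Define the incoming and outgoing amplitudes by
\[
u_\pm=\tfrac12e^{\mp i\lambda r}\Bigl(u\pm\frac{u'}{i\lambda}\Bigr),
\qquad\text{so that}\qquad u=e^{-i\lambda r}u_-+e^{i\lambda r}u_+ .
\]
The boundary term in Green's formula is $\langle u,v'\rangle-\langle u',v\rangle$, so the formula reads
\begin{equation}\label{green}
\langle Lu,v\rangle_{L^2(M_R)}-\langle u,Lv\rangle_{L^2(M_R)}
=2i\lambda\bigl(\langle u_-,v_-\rangle-\langle u_+,v_+\rangle\bigr)\big|_{r=R}.
\end{equation}
By self-adjointness it also holds for admissible forms on $\cone$. If $Lu=0$, then
\begin{equation}\label{ode}
u_\pm'=\pm(2i\lambda)^{-1}e^{\mp i\lambda r}\,r^{-2}Au .
\end{equation}

\begin{lem}\label{asymp}
Suppose $Lu=0$ for $r_0\leq r<R\leq\infty$, on $M$ or on $\cone$. Then, with $C_k$ independent of $u$ and $R$,
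\[
r^2\|u_\pm'(r)\|_k\leq C_k\Bigl(\|u(r_0)\|_{k+2}+\|u'(r_0)\|_{k+2}+\Bigl(\int_{r_0}^Rt^{-2}\|u\|_{k+4}^2\,dt\Bigr)^{1/2}\Bigr).
\]
\end{lem}

\begin{proof}
Integrate \eqref{ode} from $r_0$ and apply the Cauchy--Schwarz inequality. This bounds $\|u_\pm(r)\|_{k+2}$, and hence $\|u(r)\|_{k+2}$, by the right side. Now use \eqref{ode} again.
\end{proof}

By a \emph{generalized eigenform with data $(\Phi,\Psi)$} we mean a smooth co-closed $p$-form $u$, admissible in the case of $\cone$, such that $Lu=0$ and
\[
u_-=(\Phi,0)+O(1/r),\qquad u_+=(\Psi,0)+O(1/r)\qquad\text{in every }H^k(N).
\]
Such a form satisfies \eqref{def}, with the remainder estimated in $C^\infty(N)$.

\subsection{Model eigenforms on the exact cone}

\begin{prop}\label{model}
For each smooth $\Phi$ there is a generalized eigenform $P_0\Phi$ on $\cone$ with data $(\Phi,S_0\Phi)$. For all $s>0$ and all $k$,
\begin{equation}\label{weighted}
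\int_{r_0}^\infty r^{-2s-1}\|P_0\Phi\|_k^2\,dr\leq C_s\|\Phi\|_{k-s}^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Single modes.} Choose an orthonormal basis of $p$-forms $\eta$ on $N$ with $\Delta_N\eta=\sigma\eta$, each either co-closed or exact. Put $a=\frac n2-p$, and let
\[
\nu=\sqrt{(a-1)^2+\sigma}\ \ \text{if $\eta$ is co-closed},\qquad
\nu=\sqrt{a^2+\sigma}\ \ \text{if $\eta$ is exact}.
\]
By \eqref{ddelta}, $\Delta$ acts on the coefficient $f(r)$ as $-\partial_r^2+(\nu^2-\frac14)r^{-2}$, both for $(f\eta,0)$ in the first case and for the $(p+1)$-form $(0,f\eta)$ in the second. With $j_\nu$ the Bessel solution \eqref{j}, set respectively
\[
P_0\eta=(j_\nu\eta,0),\qquad
P_0\eta=\frac1{i\lambda}\delta(0,j_\nu\eta)
=\frac i\lambda\Bigl(\bigl(j_\nu'+(a-\tfrac12)xj_\nu\bigr)\eta,\ xj_\nu\,\delta_N\eta\Bigr).
\]
Both are co-closed solutions of $Lu=0$. By \eqref{large}, both equal
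\[
e^{-i\lambda r}(\eta,0)+e^{i\lambda r}(S_0\eta,0)+O(1/r).
\]
The derivative $j_\nu'$ accounts for the change of sign in \eqref{S0}.

\emph{Admissibility.} Let $\rho=1-\chi$. A co-closed solution $u$ is admissible as soon as $\rho u\in\dom d_{\min}$, since $\delta u=0$ and $\delta du=\lambda^2u$. For a smooth form $w$,
\begin{equation}\label{crit}
\|w(r)\|=O(r^{1/2})\ \text{ and }\ dw\in L^2\ \text{ near }r=0
\quad\Longrightarrow\quad\rho w\in\dom d_{\min}.
\end{equation}
To see this, multiply by $\theta_\epsilon(r)=\theta(\log r/\log\epsilon)$, where $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$, and note that $\int r|\theta_\epsilon'|^2dr\to0$ as $\epsilon\to0$.

If $\eta$ is co-closed, \eqref{crit} applies to $P_0\eta$ by \eqref{small}. Indeed $dP_0\eta=O(r^{\nu-1/2})$, and if $\nu=0$ then $\sigma=0$, $a=1$ and $dP_0\eta=O(r^{3/2})$. If $\eta$ is exact, then $\nu>0$. Put $\varphi=\delta_N\eta/\sigma$, so that $d_N\varphi=\eta$. From \eqref{ddelta}, \eqref{small} and $\sigma=(\nu+a)(\nu-a)$ we obtain
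\[
-i\lambda P_0\eta=(\nu+a)\,d(j_\nu\varphi,0)+w,\qquad w=O(r^{\nu+3/2}),\qquad dw=-\lambda^2(0,j_\nu\eta).
\]
Now \eqref{crit} applies to $(j_\nu\varphi,0)$ and to $w$, and $d_{\min}$ maps its domain into itself. So $P_0\eta$ is again admissible.

\emph{Summation.} By \eqref{rec}, and since $|a|,\sqrt\sigma\leq\nu$ in the exact case,
\[
\|P_0\eta(r)\|^2\leq Cr\,(J_{\nu-1}^2+J_\nu^2+J_{\nu+1}^2)(\lambda r).
\]
For fixed $s>0$, the integral \eqref{WS} therefore gives
\begin{equation}\label{mode}
\int_0^\infty r^{-2s-1}\|P_0\eta\|^2\,dr\leq C_s(1+\sigma)^{-s}
\end{equation}
for all but finitely many $\eta$. For the remaining $\eta$, the integral over $[r_0,\infty)$ is finite. At each $r$ the $P_0\eta(r)$ are mutually orthogonal and satisfy $\Delta_NP_0\eta=\sigma P_0\eta$. Hence $P_0\Phi=\sum_\eta\langle\Phi,\eta\rangle P_0\eta$ satisfies \eqref{weighted}.

By \eqref{mode} the series converges in $L^2(\{r\leq R\})$ for every $R$, and so in $C^\infty_{\mathrm{loc}}$ by ellipticity. Its sum is a co-closed solution, and is admissible because the relative Laplacian is closed. By \eqref{weighted} with $s=\frac12$ and Lemma~\ref{asymp}, its amplitudes converge at the rate $1/r$ in every $H^k$. Projecting onto the eigenspaces of $\Delta_N$ identifies the limits as $(\Phi,0)$ and $(S_0\Phi,0)$.
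\end{proof}

\subsection{Generalized eigenforms on $M$}\label{gen}

For a smooth form $u$ of any degree, define the radial energy
\[
E(r)=\|u'\|^2+\lambda^2\|u\|^2-r^{-2}\langle Au,u\rangle,\qquad F=(1-x)E .
\]
By \eqref{schr}, $E'=r^{-3}\langle(2A+x\dot A)u,u\rangle-2\Re\langle Lu,u'\rangle$. Hence
\[
F'=r^{-2}\bigl(\|u'\|^2+\lambda^2\|u\|^2\bigr)+2r^{-3}\langle(A_0+O(x))u,u\rangle-2(1-x)\Re\langle Lu,u'\rangle .
\]
Since $A_0-\Delta_N$ has order one, $\langle(A_0+O(x))u,u\rangle\geq\frac12\|u\|_1^2-C\|u\|^2$ for small $x$. Also $2|\langle Lu,u'\rangle|\leq r^{-2}\|u'\|^2+r^2\|Lu\|^2$. We can therefore fix $r_0$ so that, for $r\geq r_0$,
\begin{equation}\label{mono}
F'\geq\tfrac12\lambda^2r^{-2}\|u\|^2+r^{-3}\|u\|_1^2-r^2\|Lu\|^2
\end{equation}
and, whenever $Lu=0$,
\begin{equation}\label{virial}
(rE)'=\|u'\|^2+\lambda^2\|u\|^2+r^{-2}\langle(A+x\dot A)u,u\rangle\geq\tfrac12\lambda^2\|u\|^2 .
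\end{equation}

\begin{lem}\label{rellich}
If $Lu=0$ on $M$ and $E\leq0$ on $[r_0,\infty)$, then $u=0$.
\end{lem}

\begin{proof}
Let $H=\|u\|^2$. Integrating \eqref{virial} and using $E\leq0$ gives $-2rE(r)\geq\lambda^2\int_r^\infty H$. In particular $H$ is integrable. The equation gives $H''=4\|u'\|^2-2E$, while $(H')^2\leq4H\|u'\|^2$. Thus, wherever $H>0$,
\[
(\log H)''\geq-\frac{2E}{H}\geq\frac{\lambda^2}{rH(r)}\int_r^\infty H .
\]
Suppose $H(r_1)>0$ for some $r_1\geq r_0$. As long as $H$ stays positive, $\log H$ is convex and lies above its tangent at $r_1$. So $H>0$ on $[r_1,\infty)$, and $(\log H)'\geq-\kappa$ there for some $\kappa>0$. It follows that $\int_r^\infty H\geq H(r)/\kappa$, and hence $(\log H)''\geq\lambda^2/(\kappa r)$. Then $(\log H)'\to+\infty$, which contradicts integrability. So $u=0$ for $r\geq r_0$, and $u=0$ on $M$ by unique continuation.
\end{proof}

The following estimate is all that we need to know about $M$. Put
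\[
\cN_R(u)^2=\|r^{-1}u\|_{L^2(M_R)}^2+\int_{r_0}^Rr^{-3}\|u\|_1^2\,dr .
\]

\begin{prop}\label{apriori}
There are $C$ and $R_0$ such that, for $R\geq R_0$ and every smooth form $u$ on $M_R$,
\begin{equation}\label{est}
\cN_R(u)\leq C\bigl(\|rLu\|_{L^2(M_R)}+\|u_-(R)\|\bigr).
\end{equation}
\end{prop}

\begin{proof}
Otherwise there are $R_j\to\infty$ and $u_j$ with $\cN_{R_j}(u_j)=1$ for which the bracket tends to zero. By \eqref{green} with $u=v=u_j$, the outgoing amplitude of $u_j$ at $R_j$ also tends to zero. Since $A$ is bounded below, $F\leq C(\|u_+\|^2+\|u_-\|^2)$, so the energy $F_j$ of $u_j$ satisfies $F_j(R_j)\leq o(1)$. Integrating \eqref{mono} gives
\begin{equation}\label{int}
F_j(t)+\int_t^{R_j}\bigl(\tfrac12\lambda^2r^{-2}\|u_j\|^2+r^{-3}\|u_j\|_1^2\bigr)dr\leq o(1),\qquad r_0\leq t\leq R_j .
\end{equation}
The $u_j$ are bounded in $L^2_{\mathrm{loc}}$ and $Lu_j\to0$ in $L^2_{\mathrm{loc}}$. By interior estimates and compactness, a subsequence converges in $H^2_{\mathrm{loc}}$ to a solution of $Lu=0$. By the trace theorem $F_j(t)\to F(t)$ for each $t$. So $F\leq0$ by \eqref{int}, and $u=0$ by Lemma~\ref{rellich}. Therefore $F_j(r_0)\to0$ and $u_j\to0$ in $L^2(M_{r_0})$. Now \eqref{int} with $t=r_0$ gives $\cN_{R_j}(u_j)\to0$, a contradiction.
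\end{proof}

\begin{prop}\label{exist}
For each smooth $\Phi$ there is a generalized eigenform $u$ on $M$ with incoming datum $\Phi$, and
\begin{equation}\label{mor}
\int_{r_0}^\infty r^{-3}\|u\|_1^2\,dr\leq C\|\Phi\|^2 .
\end{equation}
\end{prop}

\begin{proof}
For $R\geq R_0$ consider the Robin problem for a $p$-form
\[
Lu^R=0\ \text{ on }M_R,\qquad u^R_-(R)=(\Phi,0).
\]
It has index zero, and its kernel is trivial by \eqref{est}. So it has a smooth solution, and $\cN_R(u^R)\leq C\|\Phi\|$. By interior estimates, $u^R$ stays bounded in $C^\infty$ on each compact set as $R\to\infty$. A subsequence thus converges in $C^\infty_{\mathrm{loc}}$ to a solution of $Lu=0$ satisfying \eqref{mor}.

\emph{Asymptotics.} Let $T=(1+\Delta_N)^k$ with $k\in\mathbb N$, and let $v=\chi Tu^R$. Then
\[
Lv=\chi r^{-2}[A-A_0,T]u^R+[L,\chi]Tu^R,\qquad v_-(R)=(T\Phi,0).
\]
The commutator $[A-A_0,T]$ is $O(x)$, and it has order $2k+1$ because the principal symbols are scalar. So for large $R$, with $K$ depending on $k$ and $\Phi$ but not on $R$, \eqref{est} gives
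\[
\cN_R(v)^2\leq K+K\int_{r_0}^Rr^{-4}\|v\|_1^2\,dr .
\]
The part of the integral over $r\geq2K$ is absorbed by the left side, and the part over $r\leq2K$ stays bounded. Hence $\int_{r_0}^Rr^{-2}\|u^R\|_{2k}^2\,dr$ stays bounded as $R\to\infty$, for every $k$. By Lemma~\ref{asymp}, $\|(u^R_\pm)'\|_k\leq C_kr^{-2}$ for all large $R$, and so $\|u^R_-(r)-(\Phi,0)\|_k\leq C_k/r$. Both bounds pass to the limit. Thus there are smooth $\Psi,\Psi_2$ with
\[
u_-=(\Phi,0)+O(1/r),\qquad u_+=(\Psi,\Psi_2)+O(1/r)\qquad\text{in every }H^k .
\]

\emph{Co-closedness.} Write $u=(u_1,u_2)$ and $w=\delta u$, so that $Lw=0$. By \eqref{ddelta} and \eqref{schr}, $w=(-u_2',0)+O(1/r)$ and $w'=(\lambda^2u_2,0)+O(1/r)$. Hence $w_-\to0$ and $w_+\to(-i\lambda\Psi_2,0)$. Applying \eqref{est} to $w$ and letting $R\to\infty$ gives $w=0$, and then $\Psi_2=0$.
\end{proof}

\begin{prop}\label{unitary}
On both $M$ and $\cone$, \eqref{def} defines a linear bijection $\Phi\mapsto\Psi$ of $C^\infty(N;\Lambda^pT^*N)$, which extends to a unitary operator on $L^2$. It is the same whether the remainder in \eqref{def} is measured in $L^2(N)$ or in $C^\infty(N)$.
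\end{prop}

\begin{proof}
By Propositions~\ref{model} and~\ref{exist}, every smooth $p$-form on $N$ is the incoming datum of a generalized eigenform. By complex conjugation, it is also the outgoing datum of one.

Let $u$ satisfy \eqref{def} with remainder in $L^2(N)$. By \eqref{ode} its amplitudes converge in $H^{-2}$, and the limits must be $(\Phi,0)$ and $(\Psi,0)$. Apply \eqref{green} to $u$ and a generalized eigenform with data $(\tilde\Phi,\tilde\Psi)$, and let $R\to\infty$. This gives $\langle\Psi,\tilde\Psi\rangle=\langle\Phi,\tilde\Phi\rangle$. Since $\tilde\Psi$ is arbitrary, $\Phi$ determines $\Psi$. The resulting map is linear, isometric and onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{model} and~\ref{unitary}, both scattering matrices are well defined and unitary, and $\mathcal S^t_{\cone}(\lambda)=S_0$. Write $S=\mathcal S^t_M(\lambda)$ and $\alpha=S-S_0$.

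For smooth $\Phi$ let $u=P_0\Phi$, and regard $w=\chi u$ as a form on $M$ by means of $U$. Then
\[
Lw=\chi r^{-2}(A-A_0)u-2\chi'u'-\chi''u .
\]
The first term has $H^{-1}$ norm at most $Cr^{-n_0-2}\|u\|_1$. The other two are supported in $I=[r_0,r_0+1]$, where the equation for $u$ gives
\[
\int_I\|u'\|_{-1}^2\,dr\leq C\int_I\bigl(\|u\|_{-1}^2+\|u''\|_{-1}^2\bigr)dr\leq C\int_I\|u\|_1^2\,dr .
\]
Therefore, by \eqref{weighted} with $s=n_0$ and $k=1$,
\begin{equation}\label{error}
\int_{r_0}^\infty r^3\|Lw\|_{-1}^2\,dr\leq C\int_{r_0}^\infty r^{-2n_0-1}\|u\|_1^2\,dr\leq C\|\Phi\|_{1-n_0}^2 .
\end{equation}

Let $v$ be the generalized eigenform on $M$ with data $(\Theta,S\Theta)$ from Proposition~\ref{exist}. By \eqref{green} and unitarity,
\[
\int_{r_0}^\infty\langle Lw,v\rangle\,dr
=2i\lambda\bigl(\langle\Phi,\Theta\rangle-\langle S_0\Phi,S\Theta\rangle\bigr)
=2i\lambda\langle\alpha\Phi,S\Theta\rangle .
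\]
By \eqref{error}, \eqref{mor} and the Cauchy--Schwarz inequality, the left side is at most $C\|\Phi\|_{1-n_0}\|\Theta\|$ in modulus. Since $S$ is unitary,
\[
\|\alpha\Phi\|\leq C\|\Phi\|_{1-n_0}.
\]
The adjoint $\alpha^*=-S^*\alpha S_0^*$ obeys the same bound, because $S_0$ is unitary on every $H^k$. So $\alpha$ also maps $L^2$ to $H^{n_0-1}$. By interpolation it maps $H^t$ to $H^{t+n_0-1}$ for $1-n_0\leq t\leq0$. If $h-h_0=O(x^\infty)$, then $n_0$ is arbitrary. In that case $\alpha$ maps $H^{-k}$ to $H^k$ for every $k$, and so it has a smooth kernel.
\end{proof}

\section{Results}

\subsection{Statement of the main theorem}

The following theorem contains \cite[Theorem~3.3]{CW}, where the finite-order assertion is made for $n_0\geq3$ and $s<n_0-1$.

\begin{theo}\label{main}
Let $(M,g)$ satisfy \eqref{metric} with $n_0\geq1$, and let $\lambda>0$. The tangential scattering matrices of $M$ and $\cone$ are well defined on $C^\infty(N;\Lambda^pT^*N)$ and are unitary on $L^2$.
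\begin{enumerate}
\item On co-closed and on exact forms, $\mathcal S^t_{\cone}(\lambda)$ equals respectively
\[
-ie^{-i\pi\sqrt{(\frac n2-p-1)^2+\Delta_N}}\qquad\text{and}\qquad ie^{-i\pi\sqrt{(\frac n2-p)^2+\Delta_N}} .
\]
In particular it multiplies harmonic forms by $-ie^{-i\pi|\frac n2-p-1|}$.
\item The remainder $\alpha_M(\lambda)=\mathcal S^t_M(\lambda)-\mathcal S^t_{\cone}(\lambda)$ extends to a bounded operator
\[
H^{-s}(N;\Lambda^pT^*N)\longrightarrow L^2(N;\Lambda^pT^*N),\qquad s\leq n_0-1 .
\]
It is also bounded from $H^t$ to $H^{t+n_0-1}$ for $1-n_0\leq t\leq0$.
\item If $h(x)-h_0=O(x^\infty)$, then $\alpha_M(\lambda)$ is smoothing.
\end{enumerate}
\end{theo}

\begin{cor}[cf.\ {\cite[Corollary~3.5]{CW}}]
Let $\widetilde M$ be a smooth complete manifold that agrees with the end of $\cone$ outside a compact set. Then parts (2) and (3) also hold for $\mathcal S^t_M(\lambda)-\mathcal S^t_{\widetilde M}(\lambda)$.
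\end{cor}

\begin{proof}
This difference is $\alpha_M(\lambda)-\alpha_{\widetilde M}(\lambda)$, and the second term is smoothing.
\end{proof}

\section{Discussion}

The gain of regularity comes from \eqref{weighted}. A model wave of angular frequency $\nu$ is small for $r\ll\nu/\lambda$, so each power of decay in $h-h_0$ is worth one angular derivative. The resulting gain of $n_0-1$ derivatives agrees with the order found for functions by Joshi and S\'a Barreto \cite[Theorem~1.1 and Corollary~3.1]{JSB}.

The Fourier integral description in \cite[Corollary~3.4]{CW} is deduced there from parts (1) and (3) and the half-wave construction on $N$, and that step is unchanged. We do not treat the low-energy estimates or the spectral representation in \cite{CW}, and our constants depend on $\lambda$.

\section{Appendix}

\subsection{Elliptic equations}

Besides interior elliptic estimates and the compactness, trace and interpolation theorems for Sobolev spaces, we use two facts about $L$. Recall that $L$ differs from $\nabla^*\nabla$ by a term of order zero.
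\begin{enumerate}
\item On a compact manifold with boundary, with unit normal $\mathbf n$ and any smooth endomorphism $c$, the Robin map $u\mapsto(Lu,\ (\nabla_{\mathbf n}u+cu)|_{\partial})$ from $H^2$ to $L^2\oplus H^{1/2}$ is a compact perturbation of the Neumann map. It is Fredholm of index zero, and solutions with smooth data are smooth \cite[Chapter~5]{Ta}.
\item A solution of $Lu=0$ on a connected manifold that vanishes on a nonempty open set vanishes identically \cite{Ar}.
\end{enumerate}

\subsection{Bessel functions}

The following formulas are in \cite[\S\S10.2, 10.6, 10.17]{NIST}. For $\nu\geq0$, the function
\begin{equation}\label{j}
j_\nu(r)=e^{-i\pi(2\nu+1)/4}\sqrt{2\pi\lambda r}\,J_\nu(\lambda r)
\end{equation}
solves $-j''+(\nu^2-\frac14)r^{-2}j=\lambda^2j$. As $r\to\infty$,
\begin{equation}\label{large}
j_\nu=e^{-i\lambda r}-ie^{-i\pi\nu}e^{i\lambda r}+O(1/r),\qquad
\frac i\lambda j_\nu'=e^{-i\lambda r}+ie^{-i\pi\nu}e^{i\lambda r}+O(1/r).
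\end{equation}
As $r\to0$,
\begin{equation}\label{small}
j_\nu=O(r^{\nu+1/2}),\qquad j_\nu'=(\nu+\tfrac12)r^{-1}j_\nu+O(r^{\nu+3/2}).
\end{equation}
These asymptotics are used only for fixed $\nu$. The recurrence relations are
\begin{equation}\label{rec}
2J_\nu'(t)=J_{\nu-1}(t)-J_{\nu+1}(t),\qquad\frac{2\nu}tJ_\nu(t)=J_{\nu-1}(t)+J_{\nu+1}(t).
\end{equation}
For $0<s<\mu+\frac12$, the Weber--Schafheitlin integral \cite[10.22.57]{NIST} is
\begin{equation}\label{WS}
\int_0^\infty J_\mu(t)^2\,t^{-2s}\,dt
=\frac{\Gamma(2s)}{4^s\,\Gamma(s+\frac12)^2}\cdot\frac{\Gamma(\mu-s+\frac12)}{\Gamma(\mu+s+\frac12)} .
\end{equation}
By Stirling's formula, the right side is $O(\mu^{-2s})$ as $\mu\to\infty$.

\begin{thebibliography}{99}

\bibitem{ACCL} B. Acharya, L. Cabrera, S. Corbo and J. D. Lotay, \emph{Eigenforms and special holonomy}, arXiv:2608.09878.

\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963), 121--239.

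\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{BGT} A. Bayliss, M. Gunzburger and E. Turkel, \emph{Boundary conditions for the numerical solution of elliptic equations in exterior regions}, SIAM J. Appl. Math. 42 (1982), 430--451.

\bibitem{BS} J. Br\"uning and R. Seeley, \emph{An index theorem for first order regular singular operators}, Amer. J. Math. 110 (1988), 659--714.

\bibitem{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds II}, Ann. Henri Poincar\'e 3 (2002), 673--691.

\bibitem{CW} N. Charalambous and A. Waters, \emph{The scattering matrix for the $p$-form Laplacian on asymptotically conic manifolds}, arXiv:2608.22984.

\bibitem{Che} J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Differential Geom. 18 (1983), 575--657.

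\bibitem{Chr} T. Christiansen, \emph{Weyl asymptotics for the Laplacian on asymptotically Euclidean spaces}, Amer. J. Math. 121 (1999), 1--22.

\bibitem{Da} K. Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. 24 (2014), 740--747.

\bibitem{Ei} D. M. Eidus, \emph{On the principle of limiting absorption}, Mat. Sb. 57 (1962), 13--44.

\bibitem{IS} K. Ito and E. Skibsted, \emph{Stationary scattering theory on manifolds I, II}, arXiv:1602.07488 and arXiv:1602.07487.

\bibitem{JSB} M. S. Joshi and A. S\'a Barreto, \emph{Recovering asymptotics of metrics from fixed energy scattering data}, Invent. Math. 137 (1999), 127--143; numbering as in arXiv:math/9710221.

\bibitem{Ka} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959), 403--425.

\bibitem{Me} R. B. Melrose, \emph{Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces}, in: Spectral and Scattering Theory (Sanda, 1992), Dekker, 1994, 85--130.

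\bibitem{MZ} R. B. Melrose and M. Zworski, \emph{Scattering metrics and geodesic flow at infinity}, Invent. Math. 124 (1996), 389--436.

\bibitem{NIST} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{Pa} L. Parnovski, \emph{Scattering matrix for manifolds with conical ends}, J. London Math. Soc. 61 (2000), 555--567.

\bibitem{RT} I. Rodnianski and T. Tao, \emph{Effective limiting absorption principles, and applications}, Comm. Math. Phys. 333 (2015), 1--95.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
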